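\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\va}{\mathbf a}
\newcommand{\vc}{\mathbf c}

\title{Triangulated origami:\\ Pop patterns and branch counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, near the unfolded state, the rigid foldings of a triangulated polygon with $b$ boundary vertices form a union of Lipschitz balls of dimension $b-3$, one for each way of popping the interior vertices up or down. For generic crease patterns we use vertex splitting to decide which of these balls coincide. In particular, a generic triangulated quadrilateral with $n$ interior vertices and no separating triangle folds along exactly $2^n$ smooth branches. This proves a conjecture of Chen and Santangelo, and extends it from second-order foldings of quadrilaterals to exact foldings of arbitrary simple polygons.
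\end{abstract}

\maketitle

\section{Introduction}

A \emph{triangulated origami} is a flat polygon divided into rigid triangles which are hinged along their common edges. Its unfolded state is in general a singular point of its configuration space, at which many folding motions meet. The case of one interior vertex is well understood. Kapovich and Millson \cite{km} showed that the singularity is then a quadratic cone of Lorentzian signature. The two halves of the cone consist of the foldings in which the vertex \emph{pops up} and those in which it \emph{pops down}; see also \cite{abel}. With $n$ interior vertices there are, to second order, $n$ coupled quadratic equations \cite{cs,zero}. Chen and Santangelo \cite{cs} solved these numerically for random triangulated quadrilaterals. They found that all $2^n$ solutions allowed by B\'ezout's theorem were real and were classified by the pop directions, and they gave an argument for a recursively built family of patterns. To our knowledge the general statement, Conjecture \ref{conj:cs} below, has remained open. When non-triangular faces are allowed, even deciding whether a folding motion exists is NP-hard \cite{akitaya}.

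Section \ref{s:second} treats the quadratic equations. Theorem \ref{t:second} shows that for every triangulated polygon, convex or not, each pop pattern and each choice of boundary data determine exactly one solution, and that there are no other complex solutions. This proves the conjecture with multiplicities. Section \ref{s:split} shows that, for generic patterns, multiplicities are caused only by separating triangles (Theorem \ref{t:good}). Here we use the method by which Chen, Cruickshank and Kitson \cite{cck} construct block-and-hole graphs by vertex splitting alone: identify the critical separating cycles which obstruct an edge contraction, and examine an innermost one. We then follow all the solutions through each split. Section \ref{s:exact} passes to exact foldings and contains the main result, Theorem \ref{t:main}, which describes the configuration space near the unfolded state. In Section \ref{s:app} we treat square paper and show that, on convex paper, the second-order folding with a given pop pattern solves a convex optimisation problem.

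Throughout, $T$ is an oriented simplicial complex homeomorphic to a closed disc. Its vertex set $V$ consists of a set $I$ of $n$ interior vertices and a set $B$ of $b$ boundary vertices. The non-boundary edges are called \emph{creases}. They form a set $E$ of size $3n+b-3$. A cycle of $T$, possibly the boundary cycle, is \emph{separating} if it encloses at least one vertex.

\begin{definition}
A \emph{crease pattern} is a pair $(T,q)$, where $q:V\to\R^2$ extends, linearly on each triangle, to an orientation-preserving embedding of $T$. The image is a simple polygon $P$. The pattern is \emph{generic} if the coordinates of $q$ are algebraically independent over $\mathbb Q$.
\end{definition}

A \emph{folding} is a map $P\to\R^3$ which is isometric on each triangle, taken up to orientation-preserving isometries. It is determined by its fold angles $\rho\in\R^E$, where valley folds count as positive. Let $R(u,\theta)$ be the rotation through $\theta$ about the unit vector $u$. Since $P$ is simply connected, $\rho$ comes from a folding exactly when
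\begin{equation}\label{e:closure}
R(u_1,\rho_{e_1})\cdots R(u_k,\rho_{e_k})=\mathrm{Id}
\end{equation}
at each $v\in I$; see \cite{bh}. Here $e_1,\dots,e_k$ are the creases at $v$ in anticlockwise order and $u_1,\dots,u_k\in\R^2\subset\R^3$ are their unit directions away from $v$.

\begin{definition}
Let $\M\subseteq\R^E$ be the solution set of the equations \eqref{e:closure}. A \emph{pop pattern} is a vector $\sigma\in\{1,-1\}^I$, and its \emph{sheet} is
\[
\M_\sigma=\Big\{\rho\in\M:\ \sigma_v\sum_{e\ni v}\rho_e\geq0\text{ for all }v\in I\Big\}.
\]
\end{definition}

Thus $\sigma_v=1$ asks $v$ to pop down or stay flat, and $\sigma_v=-1$ asks it to pop up or stay flat. To first order, a folding near $\rho=0$ is given by heights $z\in\R^V$, taken modulo affine functions. To second order, \eqref{e:closure} imposes one quadratic equation $K_v(z)=0$ for each $v\in I$. If $b=4$ these are $n$ homogeneous equations in $n+1$ unknowns. We formulate the proposal of \cite{cs} as follows.

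\begin{conjecture}[Chen and Santangelo]\label{conj:cs}
If $b=4$ then the second-order equations have $2^n$ lines of solutions, counted with multiplicity, and all of them are real. Each pop pattern occurs on exactly two of the corresponding $2^{n+1}$ rays.
\end{conjecture}

\section{Second-order foldings}\label{s:second}

Fix a crease pattern $(T,q)$. Add edges, but no vertices, to extend it to a triangulation of the convex hull $\hat P$ of $P$. Let $\hat B\subseteq B$ be the set of vertices on the boundary of $\hat P$, and put $\hat I=V\setminus\hat B$. We identify $z\in\R^V$ with the function on $\hat P$ which is affine on each triangle $f$, and write $g_f$ for its gradient there.

Let $J$ be the anticlockwise quarter turn and write $x\times y=\det(x,y)$. Suppose an edge $e$ with unit direction $u$ has triangles $f$ on its left and $f'$ on its right. Then
\[
g_f-g_{f'}=r_e(z)\,Ju
\]
for a number $r_e(z)$ which does not depend on the direction chosen. This is the first-order fold angle of $e$.

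\subsection{The curvature of a vertex}
For a vertex $v$, let $h(\theta)$ be the one-sided derivative of $z$ at $q_v$ in the direction $(\cos\theta,\sin\theta)$. It is defined on the whole circle if $v\in\hat I$, and on an interval of length at most $\pi$ if $v\in\hat B$. For an edge $e=vw$ its value in the direction of $e$ is $h_e(z)=(z_w-z_v)/|q_w-q_v|$. Put
\[
K_v(z)=\frac12\int(h^2-h'^2)\,d\theta,\qquad H_v(z)=\int h\,d\theta .
\]
We also write $K_v(\cdot,\cdot)$ for the associated symmetric bilinear form. We say that $z$ is \emph{flat} at $v$ if it is affine on the star of $v$.

The first lemma collects some classical facts about mixed areas. For their role in origami see \cite{km,cs,zero}.

\begin{lem}\label{l:local}
Let $z,y\in\R^V$.
\begin{enumerate}[(i)]
\item Let $v\in\hat I$, and let $g_1,\dots,g_k$ be the gradients of $z$ around $v$ in anticlockwise order, with $g_{k+1}=g_1$. Then $H_v(z)=\sum_{e\ni v}r_e(z)$, and
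\[
K_v(z,y)=\frac12\sum_{e\ni v}r_e(z)h_e(y),\qquad
K_v(z)=\frac12\sum_{i=1}^k g_i\times g_{i+1}.
\]
\item For $v\in\hat I$ we have $4\pi K_v=H_v^2-N_v^2$, where $N_v$ is a seminorm which vanishes precisely on the functions that are flat at $v$.
\item Let $F$ be a fan of consecutive triangles at any vertex, with gradients $g_1,\dots,g_k$ in anticlockwise order. If $h$ vanishes on the two extreme edges of $F$ then
\[
\int_F(h^2-h'^2)\,d\theta=\sum_e r_e(z)h_e(z)=\sum_{i=1}^{k-1}g_i\times g_{i+1},
\]
where $e$ runs over the inner edges of $F$. This number is non-positive if the angle of $F$ is at most $\pi$. If the angle is less than $\pi$, it is zero only when $h$ vanishes on $F$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $h$ is continuous and satisfies $h''+h=0$ between edges, and $h'$ jumps by $r_e(z)$ at $e$. Also, if $e$ has direction $u$ and separates $g_i$ from $g_{i+1}$, then $g_i\times g_{i+1}=r_e\,g_i\cdot u=r_eh_e$. Integration by parts now gives the formulae in (i) and (iii). The sign statements in (iii) are Wirtinger's inequality for a function which vanishes at both ends of an interval.

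Let $\hat h(j)$ be the Fourier coefficients of $h$. Parseval's identity gives the equation in (ii), with
\[
N_v^2=4\pi^2\sum_{|j|\geq2}(j^2-1)|\hat h(j)|^2 .
\]
This vanishes exactly when $h$ is a constant plus a first harmonic. The constant is then zero, because $h''+h=0$ between edges.
\end{proof}

The next lemma is a piecewise linear form of the usual integration by parts for the Hessian determinant. It is related to Connelly's proof of second-order rigidity for triangulated convex surfaces \cite{connelly}. Fix a number $R>\max_v|q_v|$ and put $\varphi_v=R^2-|q_v|^2>0$.

\begin{lem}\label{l:energy}
If $y\in\R^V$ vanishes on $\hat B$ then
\[
\sum_{v\in\hat I}\varphi_vK_v(y)\ \geq\ \int_{\hat P}|\nabla y|^2 .
\]
\end{lem}

\begin{proof}
By Lemma \ref{l:local}(i) and (iii), at every vertex $v$ we have $K_v(y)=\frac12\sum r_e(y)h_e(y)$, summed over the edges at $v$ which are not on the boundary of $\hat P$. The two ends of an edge contribute opposite amounts, so $\sum_{v\in V}K_v(y)=0$.

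Consider such an edge $e$, directed from $v$ to $w$, with unit direction $u$, midpoint $m$, and triangles $f$ on the left and $f'$ on the right. Since $|q_w|^2-|q_v|^2=2|q_w-q_v|\,u\cdot m$, the contribution of $e$ to $\sum_v|q_v|^2K_v(y)$ is
\[
-r_e(y)(u\cdot m)(y_w-y_v)=-\big((g_f-g_{f'})\cdot Jm\big)(y_w-y_v).
\]
Collect these terms by triangles, noting that $y_w-y_v=0$ on the boundary edges of $\hat P$. Green's theorem gives
\[
\sum_{v\in V}|q_v|^2K_v(y)=-\sum_f\oint_{\partial f}(g_f\cdot Jx)(g_f\cdot dx)=-\sum_f|g_f|^2\operatorname{area}(f).
\]
Hence $\sum_{v\in V}\varphi_vK_v(y)=\int|\nabla y|^2$. The terms with $v\in\hat B$ are non-positive by Lemma \ref{l:local}(iii).
\end{proof}

\subsection{On solutions with a given pop pattern}

\begin{definition}
The \emph{boundary data} of $z$ is the vector $\Lambda z\in\R^B$ whose entries are $z_v$ for $v\in\hat B$ and $H_v(z)$ for $v\in B\setminus\hat B$.
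\end{definition}

When $P$ is convex, $\Lambda z$ is just the restriction of $z$ to $B$.

\begin{lem}\label{l:positive}
If $y\in\R^V$ is non-zero and $\Lambda y=0$, then there is a vertex $v\in I$ with $K_v(y)>0$, or equivalently $|H_v(y)|>N_v(y)$.
\end{lem}

\begin{proof}
By Lemma \ref{l:energy} there is such a vertex in $\hat I$. It is not in $B\setminus\hat B$, since $H_v(y)=0$ there.
\end{proof}

Extend $K_v$ and $\Lambda$ to $\C^V$ and put
\[
X=\{z\in\C^V:K_v(z)=0\text{ for all }v\in I\}.
\]
The real points of $X$ are the \emph{second-order foldings}.

\begin{thm}\label{t:second}
Let $(T,q)$ be any crease pattern and let $\beta\in\R^B$.
\begin{enumerate}[(i)]
\item For each pop pattern $\sigma$ there is exactly one real point $z=z_\sigma(\beta)$ of $X$ with $\Lambda z=\beta$ and $\sigma_vH_v(z)\geq0$ for all $v\in I$.
\item Every point of $X\cap\Lambda^{-1}(\beta)$ is real, and $\Lambda:X\to\C^B$ is a finite map.
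\item The equations $K_v=0$ have $2^n$ solutions in $\Lambda^{-1}(\beta)$, counted with multiplicity. A solution which is flat at exactly $j$ interior vertices has multiplicity $2^j$, and equals $z_\sigma(\beta)$ for exactly $2^j$ patterns $\sigma$.
\end{enumerate}
\end{thm}

\begin{proof}
$(i)$ Define $\Phi:\R^V\to\R^B\times\R^I$ by
\[
\Phi(z)=\big(\Lambda z,\ (H_v(z)-\sigma_vN_v(z))_{v\in I}\big).
\]
By Lemma \ref{l:local}(ii), the conditions in (i) say that $\Phi(z)=(\beta,0)$. We show that $\Phi$ is a bijection. Write $\|\cdot\|$ for the $\ell_1$ norm and $t_+=\max(t,0)$. The function
\[
\nu(y)=\|\Lambda y\|+\sum_{v\in I}\big(|H_v(y)|-N_v(y)\big)_+
\]
is continuous and positively homogeneous. By Lemma \ref{l:positive} it vanishes only at $0$, so $\nu(y)\geq c\|y\|$ for some $c>0$. Since $|N_v(z)-N_v(z')|\leq N_v(z-z')$, we have
\[
\|\Phi(z)-\Phi(z')\|\geq\nu(z-z')\geq c\|z-z'\|.
\]
So $\Phi$ is injective and has closed image. The image is also open, by invariance of domain, and so $\Phi$ is onto.

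$(ii)$ Let $x+iy\in X\cap\Lambda^{-1}(\beta)$ with $x,y$ real. Then $\Lambda y=0$, and for every $v\in I$ we have $K_v(x)=K_v(y)$ and $K_v(x,y)=0$. Suppose $y\neq0$, and choose $v\in I$ with $K_v(y)>0$. Then $x$ and $y$ span a plane on which $K_v$ is positive definite. That plane contains a non-zero vector with $H_v=0$, contrary to Lemma \ref{l:local}(ii). Hence $y=0$.

Taking $\beta=0$ and using Lemma \ref{l:positive} again, we get $X\cap\ker\Lambda=\{0\}$. As $X$ is a cone, it follows that $\Lambda$ is finite on $X$.

$(iii)$ By (i), $\Lambda$ is onto, so $\Lambda^{-1}(\beta)$ is an affine space of dimension $n$. The $n$ quadrics have no common zero at infinity, since $X\cap\ker\Lambda=\{0\}$. By B\'ezout's theorem the multiplicities add up to $2^n$.

A solution $z$ is real and has $|H_v(z)|=N_v(z)$. Thus $H_v(z)=0$ exactly at its $j(z)$ flat interior vertices, and $z=z_\sigma(\beta)$ for exactly $2^{j(z)}$ patterns. By (i), $\sum_z2^{j(z)}=2^n$. If $z$ is flat at $v$ then $K_v(z,\cdot)=0$, so that quadric is singular at $z$. An isolated intersection multiplicity is at least the product of the multiplicities of the hypersurfaces \cite[Corollary 12.4]{fulton}. Hence $z$ has multiplicity at least $2^{j(z)}$. Comparing the two sums gives equality.
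\end{proof}

If $b=4$, we may remove the affine functions by setting $z=0$ at three non-collinear vertices of $\hat B$. One entry of $\beta$ remains, and each ray of solutions has a unique point at which this entry is $1$ or $-1$. So Theorem \ref{t:second} proves Conjecture \ref{conj:cs}.

\begin{example}
Suppose $P$ is a convex quadrilateral and one of its diagonals is a union of creases. Folding along this diagonal leaves flat all $j$ interior vertices which are not on it. This single solution therefore accounts for $2^j$ pop patterns. A count of distinct solutions thus requires a hypothesis on $q$.
\end{example}

\section{Vertex splitting}\label{s:split}

We call $T$ \emph{reduced} if it has no separating $3$-cycle. In that case every $3$-cycle bounds a face and every interior vertex has degree at least four.

Let $u$ be an interior vertex of a reduced disc $T$, with neighbours $v,w_0,\dots,w_k$ in anticlockwise order. Then $k\geq2$, and $v$ is not adjacent to any of $w_1,\dots,w_{k-1}$. The \emph{contraction} $T/uv$ is obtained by replacing the star of $u$ with the triangles $vw_{i-1}w_i$, $1\leq i\leq k$. It is a triangulated disc with the same boundary. The reverse operation is \emph{vertex splitting}.

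\subsection{Critical cycles}
A contraction can create a separating $3$-cycle. The cycles responsible for this play the part of the critical separating cycles of \cite{cck}.

\begin{definition}
A \emph{critical cycle} is a separating $4$-cycle. An edge is \emph{admissible} if it has an interior endpoint and lies on no critical cycle.
\end{definition}

\begin{lem}\label{l:contract}
If $T$ is reduced and $uv$ is admissible, with $u\in I$, then $T/uv$ is reduced.
\end{lem}

\begin{proof}
A separating $3$-cycle of $T/uv$ must use a new edge $vw_i$, $0<i<k$. Suppose it uses two, $vw_i$ and $vw_j$. Then $uw_iw_j$ is a $3$-cycle of $T$ and hence a face. So $vw_iw_j$ is a face of $T/uv$, a contradiction. If it uses just one, replace that edge by the path $vuw_i$. The result is a $4$-cycle of $T$ through $uv$ which encloses the same vertices, contrary to admissibility.
\end{proof}

For the analogue of the next lemma on the sphere, see \cite{hn}.

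\begin{lem}\label{l:admissible}
A reduced disc with an interior vertex has an admissible edge.
\end{lem}

\begin{proof}
This is clear if there is no critical cycle. Otherwise choose a critical cycle $\gamma=a_1a_2a_3a_4$ which encloses as few vertices as possible, and let $x$ be one of them. The cycle $\gamma$ has no chord on either side, since one of the two resulting $3$-cycles would enclose $x$.

Suppose $\delta$ is a critical cycle through $x$. By minimality, $\delta$ does not lie in the closed disc bounded by $\gamma$. As $\gamma$ has no chord, $\delta$ has a vertex $y$ outside $\gamma$, and so $\delta=xa_iya_j$. If $a_i$ and $a_j$ were adjacent, then $xa_ia_j$ and $ya_ia_j$ would be faces and $\delta$ would enclose no vertex. So $a_i$ and $a_j$ are opposite on $\gamma$.

Now assume that no edge at $x$ is admissible. Then we may take $\delta=xa_1ya_3$. By minimality, the cycles $xa_1a_2a_3$ and $xa_3a_4a_1$ enclose no vertices. Thus $x$ is the only vertex inside $\gamma$, and it is adjacent to all four $a_i$. The edge $xa_2$ lies on a critical cycle, which must have the form $xa_2y'a_4$ with $y'$ outside $\gamma$. By planarity the paths $a_1ya_3$ and $a_2y'a_4$ meet, so $y=y'$. The eight $3$-cycles $xa_ia_{i+1}$ and $ya_ia_{i+1}$ are then faces of $T$. They form a sphere, which is impossible in a disc.
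\end{proof}

Hence every reduced disc can be built from a disc with no interior vertices by vertex splitting alone, and every intermediate disc can be kept reduced.

\subsection{On creases which stay flat}
The gradients $g_f$ are defined whenever $z\in\C^V$ and $q\in(\C^2)^V$ makes no triangle of $T$ collinear. They are linear in $z$ and regular in $q$. For such $q$, define $K_v$ to be the signed area $\frac12\sum g_i\times g_{i+1}$ of the polygon of gradients around $v$. This agrees with Lemma \ref{l:local}(i). Define $X$ as before, and for a crease $e$ between triangles $f$ and $f'$ put
\[
X_e=\{z\in X:g_f=g_{f'}\}.
\]
Both $X$ and $X_e$ are invariant under the addition of affine functions.

\begin{definition}
The placement $q$ is \emph{good} for $T$ if $\dim X_e\leq b-1$ for every crease $e$.
\end{definition}

The dimension of a cone defined by homogeneous equations is upper semicontinuous in their coefficients. So the good placements form a Zariski open set defined over $\mathbb Q$. If this set is non-empty, it contains every generic placement.

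In the following proof the two halves of a split vertex are placed close together. This device is due to Whiteley \cite{split}. Vertex splitting is used to bound realisation numbers from below in \cite{jo,dns}.

\begin{thm}\label{t:good}
If $T$ is reduced then every generic placement is good for $T$.
\end{thm}

\begin{proof}
We use induction on $n$. If $n=0$ then $X=\C^B$ and each $X_e$ is a hyperplane.

Let $n\geq1$. By Lemmas \ref{l:contract} and \ref{l:admissible} there is a reduced contraction $T'=T/uv$. Label the neighbours of $u$ as above and put $a=w_0$, $c=w_k$. Every triangulated disc has a straight-line embedding with strictly convex boundary \cite{floater}. Choose such an embedding $q$ of $T'$, perturbed so as to be generic. It is good by induction. Primes will denote objects belonging to $(T',q)$. By Theorem \ref{t:second}(ii), $\dim X'\leq b$.

Given heights $z$ on $T'$, let $g_i$ be the gradient on $vw_{i-1}w_i$. Let $g_0$ be the gradient of the affine function which agrees with $z$ at $v$, $a$ and $c$. Define $Q(z)$ to be the signed area of the polygon $g_0,g_1,\dots,g_k$.

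\begin{claim}\label{c:Q}
The set $X'\cap\{Q=0\}$ has dimension at most $b-1$.
\end{claim}

\begin{proof}[Proof of Claim]
First let $z$ be a real point of this set. Subtract an affine function so that $z$ vanishes at $v$, $a$ and $c$. Then $g_0=0$, and Lemma \ref{l:local}(iii) gives $2Q(z)=\int_F(h^2-h'^2)$, where $F$ is the fan of triangles $vw_{i-1}w_i$. The angle of $F$ is not $\pi$, since $q$ is generic.

If the angle is less than $\pi$, then $h$ vanishes on $F$. As $k\geq2$, the fan has an inner edge $e$, and $z\in X'_e$. If the angle exceeds $\pi$, then $v$ is an interior vertex. Since $K'_v(z)=0$, the integral over the complementary fan is also zero, and so $h$ vanishes there. That fan has an inner edge $e$ because $v$ has degree at least four in $T$. Again $z\in X'_e$.

The sets $\Lambda'(X'_e)$ are proper algebraic subsets of $\C^B$. Choose a real $\beta$ in none of them. By Theorem \ref{t:second}(ii), every point of $X'$ over $\beta$ is real, so $Q$ vanishes at none of these points. The finite map $\Lambda'$ therefore sends $X'\cap\{Q=0\}$ onto a proper algebraic subset of $\C^B$.
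\end{proof}

Put $\va=q_a-q_v$ and $\vc=q_c-q_v$, and let $\va^*,\vc^*$ be the dual basis. Fix $\tau\neq0$. For small $\varepsilon\neq0$, extend $q$ and $z$ to $T$ by
\[
q_u=q_v+\varepsilon(\va+\tau\vc),\qquad
z_u=z_v+\varepsilon\big(g_0\cdot(\va+\tau\vc)+t\big).
\]
No triangle is collinear, and $(z,t)$ is a linear coordinate system for the heights on $T$. The gradients on the thin triangles $uva$ and $ucv$ are
\[
g_a=g_0+(t/\tau)\,\vc^*,\qquad g_c=g_0+t\,\va^* .
\]
All other gradients are regular at $\varepsilon=0$, where they equal the corresponding gradients of $T'$. So the equations of $X$ and $X_e$ extend to $\varepsilon=0$, where they define cones $X^0$ and $X^0_e$. By semicontinuity it is enough to choose $\tau$ so that $\dim X^0_e\leq b-1$ for every crease $e$.

Set $\varepsilon=0$. The points $g_0$ and $g_a$, and the gradients on the triangles of $T'$ containing $va$, lie on a line parallel to $\vc^*$. The same holds for $g_0$, $g_c$ and $vc$, with a line parallel to $\va^*$. Computing signed areas with $g_0$ as the origin, we find
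\[
K_u=Q+\kappa t^2/\tau,\qquad\text{where }\kappa=\tfrac12\,\va^*\times\vc^*\neq0,
\]
and $K_u+K_v=K'_v$ if $v$ is interior. For every other interior vertex $w$ we have $K_w=K'_w$. Indeed, the polygon of gradients changes only for $w\in\{a,c\}$, and then only by the insertion of a point collinear with its two neighbours. Thus
\[
X^0=\{(z,t):\ z\in X',\ \tau Q(z)+\kappa t^2=0\}.
\]
The projection $X^0\to X'$ has finite fibres, so it suffices to bound the dimension of the image of each $X_e^0$.

\emph{Case 1:} $e$ is not an edge of a thin triangle. Then the image lies in $X'_{e'}$ for the corresponding crease $e'$ of $T'$.

\emph{Case 2:} $e=uv$. The equation $g_a=g_c$ forces $t=0$ and hence $Q=0$. So Claim \ref{c:Q} applies.

\emph{Case 3:} $e$ is $ua$ or $va$. Equality of the two gradients says that $t=\tau\ell(z)$, for a linear form $\ell$ which does not depend on $\tau$. So $Q+\kappa\tau\ell^2$ vanishes on the image. By Claim \ref{c:Q}, $Q$ is not identically zero on any $b$-dimensional component of $X'$. Hence $Q+\kappa\tau\ell^2$ vanishes identically on such a component for at most one value of $\tau$.

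\emph{Case 4:} $e$ is $uc$ or $vc$. Now $t=\ell(z)$, and the same reasoning applies to $\tau Q+\kappa\ell^2$.

Only finitely many values of $\tau$ are excluded. Any other value gives a good placement of $T$ for small $\varepsilon\neq0$.
\end{proof}

\section{Exact foldings and branch counts}\label{s:exact}

We return to a crease pattern $(T,q)$ and the equations \eqref{e:closure}. For $v\in I$, write $\rho^v=(\rho_1,\dots,\rho_k)$ for the fold angles at $v$, and put
\[
L_v(\rho^v)=\sum_i\rho_iu_i\in\R^2,\qquad
S_v(\rho^v)=\frac12\sum_{i<j}\rho_i\rho_j\,u_i\times u_j .
\]
Identify $\mathfrak{so}(3)$ with $\R^2\times\R$. By the Baker--Campbell--Hausdorff formula, the logarithm of the product in \eqref{e:closure} is
\begin{equation}\label{e:bch}
\big(L_v(\rho^v),\,S_v(\rho^v)\big)+O(\|\rho^v\|^3).
\end{equation}

The vectors in $\ker L_v$ are exactly the first-order fold angles of height functions on the star of $v$: take the gradients to be the partial sums of $\sum\rho_iJu_i$. The height function is unique up to affine functions. By Lemma \ref{l:local}, $S_v$ corresponds to $K_v$, and $N_v$ induces a norm on $\ker L_v$. Extend this norm to a seminorm $N_v$ on $\R^k$ by a linear projection, and put $H_v(\rho^v)=\sum_i\rho_i$.

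The normal form in the next lemma is essentially that of \cite{km}.

\begin{lem}\label{l:morse}
There is a diffeomorphism $\psi_v$ between neighbourhoods of $0$ in $\R^k$, with $\psi_v(0)=0$ and $d\psi_v(0)=\mathrm{Id}$, which has the following property. A small vector $\rho^v$ satisfies \eqref{e:closure} and $\sigma_vH_v(\rho^v)\geq0$ if and only if $\xi=\psi_v(\rho^v)$ satisfies
\[
L_v(\xi)=0,\qquad H_v(\xi)=\sigma_vN_v(\xi).
\]
Moreover, $0$ is the only small solution of \eqref{e:closure} with $H_v(\rho^v)=0$.
\end{lem}

\begin{proof}
In the formula for $K_v(z,y)$ in Lemma \ref{l:local}(i), the numbers $h_e(y)$ are arbitrary. So $S_v$ is non-degenerate on $\ker L_v$. As $L_v$ is onto, the first two components of \eqref{e:bch} cut out a manifold tangent to $\ker L_v$. On this manifold the third component has a critical point at $0$, with quadratic part $S_v$. Straighten the manifold and apply the Morse lemma, both with derivative the identity. This gives a map $\psi_v$ which carries the solutions of \eqref{e:closure} onto the cone $\{L_v=0,\ |H_v|=N_v\}$ near $0$.

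On this cone $|H_v(\xi)|\geq c\|\xi\|$ for some $c>0$, while $\rho^v=\xi+O(\|\xi\|^2)$. So for small $\xi\neq0$ the numbers $H_v(\rho^v)$ and $H_v(\xi)$ are non-zero and have the same sign.
\end{proof}

Fix three non-collinear vertices of $\hat B$ and let $Z\subseteq\R^V$ consist of the functions which vanish at them. Omitting these three coordinates, we regard $\Lambda$ as a map $Z\to\R^{b-3}$. Put $L=(L_v)_{v\in I}:\R^E\to\R^{2n}$. Since $P$ is simply connected, $r=(r_e)_{e\in E}$ is an isomorphism from $Z$ onto $\ker L$. A dimension count then shows that $L$ is onto. Choose a linear map $\lambda:\R^E\to\R^{b-3}$ with $\lambda\circ r=\Lambda$ on $Z$.

\begin{thm}\label{t:main}
Let $(T,q)$ be a crease pattern. Let $I_0$ be the set of interior vertices which are not enclosed by any $3$-cycle, and put $m=|I_0|$. There are a neighbourhood $U$ of $0$ in $\R^E$ and an open ball $D$ about $0$ in $\R^{b-3}$ with the following properties.
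\begin{enumerate}[(i)]
\item For every pop pattern $\sigma$, the map $\lambda:\M_\sigma\cap U\to D$ is a bi-Lipschitz homeomorphism. Its inverse has the form
\[
\beta\mapsto r(z_\sigma(\beta))+O(\|\beta\|^2).
\]
In particular, every second-order folding is tangent to a folding motion.
\item If $\sigma$ and $\sigma'$ agree on $I_0$ then their sheets coincide in $U$. If they do not, and $q$ is generic, then in $U$ their intersection is nowhere dense in each sheet. So a generic pattern has exactly $2^m$ distinct sheets.
\item If $q$ is generic and $b=4$, then $\M\cap U$ is the union of exactly $2^m$ smooth analytic curves through $0$, with distinct tangent lines. Each pop pattern on $I_0$ occurs on exactly two of the $2^{m+1}$ half-curves.
\end{enumerate}
\end{thm}

\begin{proof}
$(i)$ For $\eta\in\R^E$ put
\[
\nu(\eta)=\|L\eta\|+\|\lambda\eta\|+\sum_{v\in I}\big(|H_v(\eta^v)|-N_v(\eta^v)\big)_+ .
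\]
If $\nu(\eta)=0$ then $\eta=r(y)$ for some $y\in Z$ with $\Lambda y=0$, and Lemma \ref{l:positive} gives $y=0$. So $\nu(\eta)\geq c\|\eta\|$ for some $c>0$.

For small $\rho$, write $\xi_v=\psi_v(\rho^v)$ and define
\[
\Psi(\rho)=\Big(\big(L_v(\xi_v)\big)_{v\in I},\ \lambda\rho,\ \big(H_v(\xi_v)-\sigma_vN_v(\xi_v)\big)_{v\in I}\Big).
\]
The source and target of $\Psi$ both have dimension $3n+b-3$. By Lemma \ref{l:morse}, $\Psi(\rho)=(0,\beta,0)$ exactly when $\rho\in\M_\sigma$ and $\lambda\rho=\beta$.

Let $\rho$ and $\tilde\rho$ lie in the open ball $U_0$ of radius $\delta$ about $0$, and put $\eta=\rho-\tilde\rho$. Then $\xi_v-\tilde\xi_v=\eta^v+O(\delta\|\eta\|)$. In the last block of $\Psi(\rho)-\Psi(\tilde\rho)$, the entry at $v$ has absolute value at least
\[
\big(|H_v(\xi_v-\tilde\xi_v)|-N_v(\xi_v-\tilde\xi_v)\big)_+ .
\]
Therefore, for small $\delta$,
\begin{equation}\label{e:lip}
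\|\Psi(\rho)-\Psi(\tilde\rho)\|\geq\nu(\eta)-O(\delta\|\eta\|)\geq\tfrac c2\|\rho-\tilde\rho\|.
\end{equation}
By invariance of domain, $\Psi(U_0)$ is a neighbourhood of $0$. Choose $D$ so that this neighbourhood contains $\{0\}\times D\times\{0\}$ for every $\sigma$, and put $U=U_0\cap\lambda^{-1}(D)$. Then $\beta\mapsto\Psi^{-1}(0,\beta,0)$ is the required Lipschitz inverse.

We have $z_\sigma(\beta)=O(\|\beta\|)$ by the proof of Theorem \ref{t:second}(i). Hence $\Psi(r(z_\sigma(\beta)))=(0,\beta,0)+O(\|\beta\|^2)$, and \eqref{e:lip} gives the stated expansion. In the rest of the proof we shrink $D$, and with it $\M\cap U$, as needed.

$(ii)$ A separating $3$-cycle bounds a crease pattern with three boundary vertices. By (i), that pattern has no small folding other than $0$. So in a small folding of $T$ every crease inside a $3$-cycle has fold angle zero. This proves the first assertion.

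The triangles bounded by $3$-cycles are nested or have disjoint interiors. Deleting the vertices of $I\setminus I_0$ therefore leaves a reduced crease pattern with the same small foldings. So we may assume from now on that $T$ is reduced and $m=n$. By Theorem \ref{t:good}, $q$ is good.

Fix a crease $e$ and consider the complex analytic germ at $0$ defined by the equations \eqref{e:closure} together with $\rho_e=0$. By \eqref{e:bch}, the forms $L_v$, $S_v$ and $\rho_e$ vanish on its tangent cone. The tangent cone thus lies in $r(X_e)$, which is the quotient of $X_e$ by the affine functions and has dimension at most $b-4$. A complex analytic germ has the same dimension as its tangent cone. So near $0$ the real analytic set $\M\cap\{\rho_e=0\}$ has dimension at most $b-4$, and its image under $\lambda$ has measure zero. By (i), it meets each sheet in a closed nowhere dense set.

If $\sigma_v\neq\sigma'_v$ then, by Lemma \ref{l:morse}, all fold angles at $v$ vanish on $\M_\sigma\cap\M_{\sigma'}\cap U$. This proves (ii).

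$(iii)$ As $b=4$, each cone $r(X_e)$ has dimension $0$. Hence every entry of $\eta_\sigma=r(z_\sigma(1))$ is non-zero, and $z_\sigma(1)$ has no flat interior vertex. By Theorem \ref{t:second}(iii) and the surjectivity of $L$, the $2^n$ vectors $\eta_\sigma$ are distinct non-singular solutions of the square system
\[
\lambda\eta=1,\qquad L\eta=0,\qquad S_v(\eta^v)=0\quad(v\in I).
\]
Substitute $\rho=s\eta$, with $\lambda\eta=1$, into \eqref{e:bch}. Divide the first two components by $s$ and the third by $s^2$. The resulting equations are analytic in $(s,\eta)$, and at $s=0$ they reduce to the system above. The implicit function theorem gives analytic curves $s\mapsto s\,\eta_\sigma(s)$ in $\M$ with $\eta_\sigma(0)=\eta_\sigma$.

On such a curve $\lambda=s$. The pop pattern is $\sigma$ for small $s>0$ and $-\sigma$ for small $s<0$. By the uniqueness in (i), these curves exhaust $\M\cap U$. Their tangent lines are distinct because the $\eta_\sigma$ are distinct and $\lambda\eta_\sigma=1$.
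\end{proof}

\section{Applications and a conjecture}\label{s:app}

\subsection{Square paper}
The corners of a square are not generic. However, the proof of Theorem \ref{t:main} used genericity only to ensure that the reduced pattern is good, and this can be arranged with the corners fixed.

\begin{cor}
Let $P$ be a quadrilateral with no three corners collinear, and let $b=4$. The conclusions of Theorem \ref{t:main}(ii) and (iii) hold for almost every crease pattern $(T,q)$ with image $P$.
\end{cor}

\begin{proof}
We may assume that $T$ is reduced. Put $\tilde q_v=(q_v,1)\in\C^3$. Heights $z$ determine, for each triangle $f$, a linear functional $G_f$ with $G_f(\tilde q_v)=z_v$ at the vertices of $f$. The equation $K_v=0$ says that the polygon formed by the $G_f$ around $v$ has zero signed area in the affine plane $\{G:G(\tilde q_v)=z_v\}$. The additional equation for $X_e$ is $G_f=G_{f'}$.

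These conditions are preserved by linear changes of coordinates in $\C^3$ and by rescaling the pairs $(\tilde q_v,z_v)$. So goodness is invariant under projective maps which keep all vertices finite. Such a map carries a sufficiently general placement to one with the given corners. The good placements with these corners therefore form a non-empty Zariski open set, whose real complement has measure zero.
\end{proof}

\subsection{Locking a crease}
Whiteley \cite{whiteley} characterised the generic rigidity of a triangulated sphere with one quadrilateral block and one quadrilateral hole. Locking a crease of a quadrilateral origami gives such a structure in a flat, and so very special, position.

\begin{cor}
Let $(T,q)$ be reduced and generic, with $b=4$. In every sufficiently small non-zero folding, all creases have non-zero fold angle. So locking any one crease makes the unfolded state rigid.
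\end{cor}

\begin{proof}
The tangent vectors $\eta_\sigma$ in the proof of Theorem \ref{t:main}(iii) have no zero entry.
\end{proof}

\subsection{Connection to convex optimisation}
Although there are exponentially many branches, the direction of any chosen one can be found without enumerating the others.

\begin{cor}
Suppose $P$ is convex. Then $z_\sigma(\beta)$ is the unique minimiser of $\sum_{v\in I}\varphi_vK_v(z)$ subject to
\[
z|_B=\beta,\qquad \sigma_vH_v(z)\geq N_v(z)\quad(v\in I).
\]
The feasible set is convex, and the objective is strictly convex on it.
\end{cor}

\begin{proof}
The inequalities are second-order cone constraints, and strict convexity follows from Lemma \ref{l:energy}. Every $K_v$ is non-negative on the feasible set. By Theorem \ref{t:second}(i), $z_\sigma(\beta)$ is the only feasible point at which they all vanish.
\end{proof}

\subsection{Conjecture on irreducibility}
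For a generic reduced quadrilateral, $X$ has $2^n$ irreducible components. For a single interior vertex of degree at least five, by contrast, the two sheets are the halves of one irreducible quadric. We expect short separating cycles to be the only cause of reducibility.

\begin{conjecture}
If $T$ has no separating cycle of length three or four, and $q$ is generic, then $X$ is irreducible.
\end{conjecture}

\end{document}
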